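\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\specgr}{\operatorname{Spec}^{\mathrm h}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\ssupp}{\operatorname{ssupp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cL}{\mathcal L}
\newcommand{\bij}{\;\underset{\sigma}{\overset{\tau}{\rightleftarrows}}\;}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}

\begin{document}

\title[Localizing ideals over a graded noetherian ring]
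{A short proof of the classification of localizing ideals over a graded
commutative noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell'Ambrogio and Stevenson classified the twist-closed localizing subcategories
of the derived category of a graded commutative noetherian ring by subsets of
the homogeneous spectrum, and the compactly generated ones by specialization
closed subsets. We deduce both classifications, for every abelian grading group
and every sign rule, from one elementary lemma on the modules
$k(\p)/(R/\p)$. The telescope conjecture and the computation of the Balmer
spectrum follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Amnon Neeman proved in \cite{Nee92} that the localizing subcategories of the
derived category of a commutative noetherian ring~$R$ correspond to the subsets
of $\Spec R$, and that the smashing ones correspond to the specialization closed
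subsets. Ivo Dell'Ambrogio and Greg Stevenson \cite{DS} extended this to
noetherian rings which are graded by an abelian group and commutative up to a
sign rule. Their main theorem \cite[Theorem~5.7]{DS} provides a bijection
\[
\{\text{subsets of }\specgr R\}\bij
\{\text{localizing $\otimes$-ideals of }D(R)\}
\]
and a second one, obtained by restriction, between specialization closed subsets
and ideals generated by compact objects. To prove it they use graded Matlis
theory to show that the residue fields generate $D(R)$, and minimal free
resolutions to control the supports of compact objects. They then identify the
Balmer spectrum by a recognition criterion, and apply the tensor idempotents of
\cite{BF} and the local-to-global principle of \cite{Ste}, for which they
construct a model structure.

In the ungraded case, shorter routes to the first bijection have since appeared.
Alonso, Jerem\'ias and Loureiro \cite{AJL} deduce it directly from generation by
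residue fields. They prove generation for noetherian schemes using local
cohomology, K-injective resolutions and Zorn's lemma on specialization closed
subsets \cite[Theorem~3.6]{AJL}. The shortest earlier proof of generation known
to us, and the closest to ours, is that of Balchin, G\'omez and Stevenson
\cite[Theorem~2.1]{BGS}, which applies to every commutative ring with Gabriel
dimension. It determines the Gabriel simple modules by way of indecomposable
injectives, and then runs a transfinite induction along the Gabriel filtration.
The inductive step uses the exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow R/\p\longrightarrow k(\p)\longrightarrow Q(\p)
\longrightarrow 0 .
\end{equation}
Neither of these arguments addresses the second bijection.

\begin{center}$***$\end{center}

We show that both bijections, in the full generality of \cite{DS}, come from the
following statement (Lemma~\ref{lem:key}):
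\begin{quote}
\emph{For every proper localizing $\otimes$-ideal $\cL$ of $D(R)$ there is a
homogeneous prime $\p$ such that $k(\p)\notin\cL$ and $Q(\p)\in\cL$.}
\end{quote}
To find $\p$, one takes an ideal maximal subject to $R/\p\notin\cL$. The
verification uses only cyclic modules.

The rest of the proof goes as follows. The conclusion $k(\p)\notin\cL$ says that
the residue fields generate, and this yields the first bijection
(Proposition~\ref{prop:supp}). For the second, suppose that $\cL$ is generated by
compact objects and that $\q$ is a specialization of a point in its support. We
apply the same lemma to the ideal $\{Y\mid Y_\q\in\cL^\perp\}$. For the resulting
prime~$\p$, the surjection $k(\p)\to Q(\p)_\q$ goes from $\cL$ to $\cL^\perp$, so
it is zero. This forces $\p=\q$, and so $\q$ is in the support too
(Proposition~\ref{prop:spcl}). Koszul complexes give the converse.

Thus the proof needs no injective modules, Gabriel filtration, local cohomology,
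Nakayama lemma or Brown representability, and no tensor triangular geometry.
The Balmer spectrum and its idempotents are computed at the end, as consequences
(Corollaries \ref{cor:spc} and~\ref{cor:gamma}).

The results of Section~\ref{sec:main} are those of \cite{DS}, and several of our
ingredients are also known. The induction in Lemma~\ref{lem:key} follows the
pattern of Grothendieck's d\'evissage. Its first step is the classical ``maximal
implies prime'' argument, treated systematically by Lam and Reyes \cite{LR}, and
its last step uses \eqref{eq:Q} as \cite{BGS} does. Lemmas \ref{lem:res}
and~\ref{lem:field} are graded forms of standard facts (see \cite{BN,AJL} and
\cite[\S3]{DS}), and Lemma~\ref{lem:koszul} is \cite[Lemma~4.12]{DS}; we include
their proofs. The passage from generation to the first bijection is the one in
\cite{AJL}, and the idea of sorting the residue fields between $\cL$ and
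$\cL^\perp$ is Neeman's \cite[\S3]{Nee92}. Our contribution is to isolate
Lemma~\ref{lem:key} and to observe that it settles both halves of the theorem.

\begin{conv*}
Modules are graded left modules and their maps have degree zero. Ideals of rings
are homogeneous, and so are the elements we choose in rings and modules.
Subcategories are full and closed under isomorphism.
\end{conv*}

\section{Definitions and generalities}

Fix an abelian group $G$ and a symmetric bilinear map
$\epsilon\colon G\times G\to\Z/2$. Throughout, $R$ is a $G$-graded ring which is
\emph{$\epsilon$-commutative}, meaning that
$rs=(-1)^{\epsilon(\deg r,\deg s)}sr$, and \emph{noetherian}, meaning that its
homogeneous ideals satisfy the ascending chain condition. By the sign rule, left
ideals are two-sided. The \emph{twist} of a module $M$ by $g\in G$ is given by
$M(g)_h=M_{g+h}$.

An ideal $\p\neq R$ is \emph{prime} if the homogeneous elements outside $\p$ are
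closed under multiplication. The primes form the space $\specgr R$, whose closed
sets are the $V(I)=\{\p\mid I\subseteq\p\}$. A subset is \emph{specialization
closed} if it contains $V(\p)$ whenever it contains~$\p$.

An element of degree $g$ is \emph{even} if $\epsilon(g,-)=0$. Even elements are
central, and squares are even. Let $S_\p$ be the multiplicative set of even
elements outside~$\p$, and put $M_\p=S_\p^{-1}M\cong R_\p\otimes_RM$. This
functor is exact and commutes with sums and twists. Every $r\notin\p$ is
invertible in $R_\p$, because $r^2\in S_\p$.

Let $D(R)$ be the unbounded derived category of graded modules and $D(R)^c$ its
subcategory of compact objects. The ring $R$ is a commutative monoid in
$G$-graded abelian groups, for the symmetry with signs $(-1)^\epsilon$, so its
modules have a symmetric tensor product $\otimes_R$. We write $\otimes$ for the
derived product. We take for granted only the following basic homological
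algebra, which does not involve the chain condition (for the resolutions see
\cite[\S3.1]{Kel}).
\begin{itemize}
\item Every complex $Y$ has a K-projective resolution $P\to Y$, and
$X\otimes Y=X\otimes_RP$. This product is symmetric monoidal with unit~$R$. In
each variable it is exact and commutes with coproducts and twists.
\item The modules $R(g)$ are compact and generate $D(R)$ as a localizing
subcategory.
\end{itemize}
Here a \emph{localizing} subcategory is a triangulated subcategory closed under
coproducts. It is then closed under summands, by the Eilenberg swindle.

A localizing subcategory $\cL$ is a $\otimes$-ideal if and only if it is closed
under twists. One direction follows from $X\otimes R(g)\cong X(g)$. For the
other, if $X\in\cL$ then $\{Y\mid X\otimes Y\in\cL\}$ is localizing and contains
every $R(g)$. We call such subcategories \emph{localizing ideals}, and write
$\langle\mathcal F\rangle_\otimes$ for the one generated by a class
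$\mathcal F$. It is the localizing subcategory generated by the twists of the
objects of~$\mathcal F$. Note that the preimage of a localizing ideal under
$X\otimes(-)$ or under $(-)_\p$ is a localizing ideal.

\begin{lemma}\label{lem:res}
Let $\cdots\to F_1\to F_0\to M\to0$ be an exact sequence of modules. A localizing
subcategory which contains every $F_i$ contains $M$.
\end{lemma}

\begin{proof}
It contains the bounded complexes $B_n=(F_n\to\cdots\to F_0)$, by induction
on~$n$. Their union $F$ is quasi-isomorphic to $M$, and there is an exact
sequence of complexes
$0\to\bigoplus_nB_n\xrightarrow{1-\mathrm{shift}}\bigoplus_nB_n\to F\to0$.
\end{proof}

\section{Graded residue fields}

\begin{defi}
The \emph{residue field} at a prime $\p$ is $k(\p)=(R/\p)_\p$. The map
$R/\p\to k(\p)$ is injective since $\p$ is prime, and we denote its cokernel by
$Q(\p)$, as in \eqref{eq:Q}.
\end{defi}

By construction $Q(\p)_\p=0$, and every non-zero homogeneous element of $k(\p)$
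is invertible.

\begin{lemma}\label{lem:field}
Let $\p$ and $\q$ be primes and let $X\in D(R)$.
\begin{itemize}
\item[(i)] If $\p\subseteq\q$ then $k(\p)_\q=k(\p)$. Otherwise $k(\p)_\q=0$.
\item[(ii)] $k(\p)\otimes k(\q)\neq0$ if and only if $\p=\q$.
\item[(iii)] $k(\p)\otimes X$ is a coproduct of objects $\Sigma^nk(\p)(g)$.
\item[(iv)] If $k(\p)\otimes X=0$ then $\Hom_{D(R)}(X,k(\p))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\p\subseteq\q$ then $S_\q\subseteq S_\p$. If $r\in\p\smallsetminus\q$
then $r^2\in S_\q$ annihilates $k(\p)$.

(ii) The module $H^0(k(\p)\otimes k(\p))=k(\p)\otimes_Rk(\p)$ maps onto $k(\p)$.
If $\p\neq\q$ we may assume $\p\not\subseteq\q$, and then (i) gives
$k(\p)\otimes k(\q)\cong k(\p)\otimes R_\q\otimes k(\q)
\cong k(\p)_\q\otimes k(\q)=0$.

(iii) Every graded $k(\p)$-module is a sum of twists of $k(\p)$, since a maximal
linearly independent set of homogeneous elements is a basis. Hence short exact
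sequences of such modules split, and every complex of them is quasi-isomorphic
to its cohomology. Apply this to $k(\p)\otimes_RP$, where $P\to X$ is a
K-projective resolution.

(iv) A morphism $X\to k(\p)$ is represented by a chain map $P\to k(\p)$. By
extension of scalars this factors through $k(\p)\otimes_RP$, which is acyclic.
\end{proof}

\section{Noetherian induction and the small support}

We now prove the lemma announced in the introduction, and then apply it twice.

\begin{lemma}\label{lem:key}
Let $\cL\neq D(R)$ be a localizing ideal. Then there is a prime $\p$ such that
$k(\p)\notin\cL$ and $Q(\p)\in\cL$.
\end{lemma}

\begin{proof}
Since $R\notin\cL$ and $R$ is noetherian, there is an ideal $\p$ which is maximal
subject to $R/\p\notin\cL$. Clearly $\p\neq R$. Let $r\notin\p$, and let
$J\supseteq\p$ be the annihilator of the class of $r$ in $R/\p$. In the exact
sequence
\[
0\longrightarrow (R/J)(-\deg r)\xrightarrow{\ \cdot r\ }R/\p
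\longrightarrow R/(\p+Rr)\longrightarrow0
\]
the right hand term lies in $\cL$ and the middle term does not. Hence
$R/J\notin\cL$, and $J=\p$ by maximality. This shows that $\p$ is prime.

Call a module $M$ \emph{torsion} if $\p M=0$ and $M_\p=0$. Sums and submodules of
torsion modules are torsion. The annihilator $I$ of an element $m$ of a torsion
module $M$ strictly contains $\p$, so $Rm\cong(R/I)(-\deg m)$ lies in~$\cL$.
Summing over all homogeneous $m\in M$ gives a surjection
\[
\bigoplus_m Rm\longrightarrow M
\]
whose source lies in $\cL$ and whose kernel is again torsion. Iterating, we
resolve $M$ by modules in~$\cL$, so $M\in\cL$ by Lemma~\ref{lem:res}. In
particular $Q(\p)\in\cL$. As $R/\p\notin\cL$, the sequence \eqref{eq:Q} shows
that $k(\p)\notin\cL$.
\end{proof}

\begin{defi}
The \emph{small support} of $X\in D(R)$ is
$\ssupp X=\{\p\mid k(\p)\otimes X\neq0\}$. For a subset $W\subseteq\specgr R$ and
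a class $\mathcal F$ of objects, put
\[
\tau(W)=\{X\in D(R)\mid\ssupp X\subseteq W\},\qquad
\sigma(\mathcal F)=\bigcup_{X\in\mathcal F}\ssupp X .
\]
\end{defi}

The subcategory $\tau(W)$ is a localizing ideal, being the common kernel of the
functors $k(\p)\otimes(-)$ with $\p\notin W$.

\begin{prop}\label{prop:supp}
Let $\mathcal F$ be a class of objects of $D(R)$ and let $W=\sigma(\mathcal F)$.
Then
\[
\langle k(\p)\mid\p\in W\rangle_\otimes=\langle\mathcal F\rangle_\otimes=\tau(W).
\]
\end{prop}

\begin{proof}
Write $\mathcal K$ for the left hand side. If $X\in\mathcal F$ and
$\p\in\ssupp X$, then some $\Sigma^nk(\p)(g)$ is a summand of $k(\p)\otimes X$ by
Lemma~\ref{lem:field}(iii). Therefore
$\mathcal K\subseteq\langle\mathcal F\rangle_\otimes\subseteq\tau(W)$.

Now let $X\in\tau(W)$. The object $X\otimes k(\p)$ lies in $\mathcal K$ for every
prime~$\p$: it is zero if $\p\notin W$, and Lemma~\ref{lem:field}(iii) applies if
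$\p\in W$. By Lemma~\ref{lem:key}, the localizing ideal
$\{Y\mid X\otimes Y\in\mathcal K\}$ is all of $D(R)$. Taking $Y=R$ gives
$X\in\mathcal K$.
\end{proof}

For the second application, put
$\cL^\perp=\{Y\mid\Hom_{D(R)}(X,Y)=0\text{ for all }X\in\cL\}$.

\begin{prop}\label{prop:spcl}
Let $\cL$ be a localizing ideal such that $\cL^\perp$ is closed under coproducts.
Then $W=\sigma(\cL)$ is specialization closed.
\end{prop}

\begin{proof}
The subcategory $\cL^\perp$ is triangulated and closed under twists, so it is a
localizing ideal. By Proposition~\ref{prop:supp} and Lemma~\ref{lem:field}(iv),
\[
k(\p)\in\cL\ \text{ if }\p\in W,\qquad k(\p)\in\cL^\perp\ \text{ if }\p\notin W .
\]
Suppose that the prime $\q$ contains some $\p_0\in W$. Then
$k(\p_0)_\q=k(\p_0)$ is a non-zero object of~$\cL$, so the localizing ideal
$\{Y\mid Y_\q\in\cL^\perp\}$ is proper. Lemma~\ref{lem:key} gives a prime $\p$
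with
\[
k(\p)_\q\notin\cL^\perp\qquad\text{and}\qquad Q(\p)_\q\in\cL^\perp .
\]
In particular $k(\p)_\q\neq0$, so $\p\subseteq\q$ and $k(\p)_\q=k(\p)$ by
Lemma~\ref{lem:field}(i). Thus $k(\p)\notin\cL^\perp$, whence $\p\in W$.
Localizing \eqref{eq:Q} at $\q$ gives an exact sequence
\[
0\longrightarrow(R/\p)_\q\longrightarrow k(\p)\longrightarrow Q(\p)_\q
\longrightarrow0 .
\]
The surjection has its source in $\cL$ and its target in $\cL^\perp$, so it is
zero, and $(R/\p)_\q=k(\p)$. Given $r\notin\p$, we can therefore write
$r^{-1}=a/s$ with $a\in R$ and $s\in S_\q$. Then $s-ra\in\p\subseteq\q$, so
$r\notin\q$. We conclude that $\q=\p\in W$.
\end{proof}

It remains to produce some compact objects.

\begin{lemma}\label{lem:koszul}
For every ideal $I$ of $R$ there is a compact object $K_I$ with
$\ssupp K_I=V(I)$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\dots,f_n$ of $I$, let $C_i$ be the cone of right
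multiplication $f_i\colon R(-\deg f_i)\to R$, and put
$K_I=C_1\otimes\cdots\otimes C_n$. This is a bounded complex of finite sums of
twists of~$R$, so it is compact. If $f_i\notin\p$ then $f_i$ is invertible in
$k(\p)$, so $k(\p)\otimes C_i=0$. If $f_i\in\p$ then $f_i$ is zero in $k(\p)$, so
$k(\p)$ is a summand of $k(\p)\otimes C_i$. Hence $k(\p)\otimes K_I\neq0$ exactly
when all the $f_i$ lie in~$\p$.
\end{proof}

\section{Localizing tensor ideals and the spectrum}\label{sec:main}

\begin{thm}\label{thm:main}
Let $R$ be a noetherian $\epsilon$-commutative $G$-graded ring. The maps $\tau$
and $\sigma$ preserve inclusions and give mutually inverse bijections
\[
\{\text{subsets of }\specgr R\}\bij
\{\text{localizing $\otimes$-ideals of }D(R)\}
\]
and
\[
\left\{\begin{array}{c}\text{specialization closed}\\
\text{subsets of }\specgr R\end{array}\right\}\bij
\left\{\begin{array}{c}\text{localizing $\otimes$-ideals of }D(R)\\
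\text{generated by objects of }D(R)^c\end{array}\right\}.
\]
Moreover, a localizing $\otimes$-ideal $\cL$ is generated by objects of $D(R)^c$
if and only if $\cL^\perp$ is closed under coproducts.
\end{thm}

\begin{proof}
Both maps clearly preserve inclusions. Proposition~\ref{prop:supp} gives
$\tau\sigma(\cL)=\cL$. We have $\sigma\tau(W)=W$ because $\ssupp k(\p)=\{\p\}$,
by Lemma~\ref{lem:field}(ii).

The other assertions follow from a cycle of three implications. If $\sigma(\cL)$
is specialization closed, then
$\cL=\langle K_\p\mid\p\in\sigma(\cL)\rangle_\otimes$ by Lemma~\ref{lem:koszul}
and Proposition~\ref{prop:supp}. If $\cL$ is generated by compact objects, then
$\cL^\perp$ is the right orthogonal of their suspensions and twists, which are
compact, so it is closed under coproducts. If $\cL^\perp$ is closed under
coproducts, then $\sigma(\cL)$ is specialization closed by
Proposition~\ref{prop:spcl}.
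\end{proof}

This completes the classification. We finish by recovering the companion results
of \cite[\S5]{DS}, including the description of $\sigma$ by idempotents which is
used there. For this we quote a general fact
\cite[Theorems 2.1, 4.1 and~5.1]{Nee96}.
\begin{itemize}
\item[($*$)] Let $\cL$ be the localizing subcategory generated by a set
$\mathcal S$ of compact objects in a compactly generated triangulated category
$\mathcal T$. Then $\cL\cap\mathcal T^c$ is the thick subcategory generated
by~$\mathcal S$, and the inclusion of $\cL$ has a coproduct preserving right
adjoint.
\end{itemize}
In particular $D(R)^c$ is the thick subcategory generated by the $R(g)$, so it is
essentially small and closed under~$\otimes$.

\begin{cor}[Telescope conjecture]
The inclusion of a localizing $\otimes$-ideal $\cL$ has a coproduct preserving
right adjoint if and only if $\cL$ is generated by objects of $D(R)^c$.
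\end{cor}

\begin{proof}
The kernel of such an adjoint is $\cL^\perp$ and is closed under coproducts, so
the theorem applies. The converse is contained in ($*$).
\end{proof}

\begin{cor}\label{cor:spc}
The map $W\mapsto\tau(W)\cap D(R)^c$ is a bijection, with inverse $\sigma$, from
specialization closed subsets of $\specgr R$ to thick $\otimes$-ideals of
$D(R)^c$. There is a unique support preserving homeomorphism
$\specgr R\to\Spc D(R)^c$.
\end{cor}

\begin{proof}
By ($*$), the maps $\mathcal J\mapsto\langle\mathcal J\rangle_\otimes$ and
$\cL\mapsto\cL\cap D(R)^c$ are inverse bijections between thick $\otimes$-ideals
of $D(R)^c$ and localizing ideals generated by compact objects. Since
$\langle\mathcal J\rangle_\otimes=\tau\sigma(\mathcal J)$, the first claim follows
from the theorem.

Let $C$ be compact. By the theorem $W=\ssupp C$ is specialization closed and
$C\in\langle K_\p\mid\p\in W\rangle_\otimes$. By ($*$), $C$ lies in the thick
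subcategory generated by the twists of finitely many $K_{\p_i}$ with
$\p_i\in W$. Hence $W=\bigcup_iV(\p_i)$ is closed. Next,
Lemma~\ref{lem:field}(iii) gives
\begin{equation}\label{eq:tensor}
\ssupp(X\otimes Y)=\ssupp X\cap\ssupp Y\qquad(X,Y\in D(R)).
\end{equation}
Thus $(\specgr R,\ssupp)$ is a support datum on $D(R)^c$ in the sense of
\cite{Bal}, the axioms for zero, the unit, sums, suspensions and triangles being
immediate. By \eqref{eq:tensor} and the first claim, every thick $\otimes$-ideal
is radical. The space $\specgr R$ is noetherian, and each non-empty irreducible
closed subset has a unique generic point, the intersection of its members.

Now \cite[Theorems 3.2 and~5.2]{Bal} state that a support datum has a unique
support preserving map to the Balmer spectrum, and that this map is a
homeomorphism if the space has the two properties just listed and its
specialization closed subsets classify the radical thick $\otimes$-ideals as
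above. This gives the second claim.
\end{proof}

For specialization closed $W$, the adjoint in ($*$) gives a triangle
\[
\varGamma_WR\longrightarrow R\longrightarrow L_WR\longrightarrow
\Sigma\varGamma_WR
\]
with $\varGamma_WR\in\tau(W)$ and $L_WR\in\tau(W)^\perp$. Under the homeomorphism
of Corollary~\ref{cor:spc}, the idempotent attached to $\p$ in \cite{BF} is
$\varGamma_\p R=\varGamma_{V(\p)}R\otimes L_{Z(\p)}R$, where
$Z(\p)=\{\q\mid\q\not\subseteq\p\}$.

\begin{cor}\label{cor:gamma}
We have $\langle\varGamma_\p R\rangle_\otimes=\langle k(\p)\rangle_\otimes$ for
every prime~$\p$. Consequently, for every object $X$ and every localizing
$\otimes$-ideal $\cL$,
\[
\ssupp X=\{\p\mid\varGamma_\p R\otimes X\neq0\}\quad\text{and}\quad
\sigma(\cL)=\{\p\mid\varGamma_\p R\otimes\cL\neq0\}.
\]
\end{cor}

\begin{proof}
Let $W$ be specialization closed. The localizing ideal $\tau(W)^\perp$ contains
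no $k(\q)$ with $\q\in W$, so $\ssupp L_WR$ is disjoint from $W$ by
Proposition~\ref{prop:supp}. Also $\ssupp\varGamma_WR\subseteq W$, and the
triangle shows that these two supports cover $\specgr R$. So $\varGamma_WR$ has
support $W$ and $L_WR$ has the complementary support. By \eqref{eq:tensor},
$\ssupp\varGamma_\p R=V(\p)\smallsetminus Z(\p)=\{\p\}$, and
Proposition~\ref{prop:supp} gives the equality of ideals. It follows that the
kernel of $X\otimes(-)$ contains $\varGamma_\p R$ if and only if it
contains~$k(\p)$.
\end{proof}

\end{document}
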